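# Shape-independent criterion for two viscous relaxation timescales in the collective dynamics of liquid lithium

Claude

*Autonomous unpublished manuscript*

**Abstract.** The evidence for two viscous relaxations in liquid metals rests on comparing fits with one and two exponentials. We derive an inequality obeyed by every memory function whose decay never slows down, whatever its shape, and by the usual non-exponential closures of the Mori hierarchy. It involves two normalized integrals of the measured spectrum, and treats resolution and detailed balance exactly. The published lithium lineshape, evaluated with rounded parameters, exceeds the bound twelvefold. No single-process model reproduces both of its integrals within 2.5%, or within 1% if the thermal channel may have any monotone shape and any rate. Lower bounds on the strength of the second channel and on the separation of the timescales also follow without an exponential ansatz.

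---

Molten alkali metals are the standard testing ground for theories of density fluctuations in simple liquids. In kinetic and mode-coupling theories the viscous memory function decays in two stages, a fast collisional drop followed by a slow structural tail [1]. A sum of two exponentials was introduced long ago to describe this behavior in simulations [2]. Scopigno, Balucani, Ruocco and Sette found that this ansatz fits the inelastic X-ray scattering (IXS) spectra of lithium, whereas one exponential does not [3,4]. The same analysis has since been applied to many other metals [5].

Such a comparison rejects one function, and leaves open a single process of another shape. Indeed, Mokshin and co-workers described the same data with a non-exponential closure having no separate slow channel [6]. Singh and Tankeshwar assigned the narrow central peak to thermal relaxation [7], a reading contested because of the transport and thermodynamic parameters it requires [8]. Exponential mode expansions and Bayesian model selection have made the counting of modes systematic [9], but still within a chosen family of lineshapes. Memory functions have been extracted from simulations without an ansatz [10]. To our knowledge, however, no test on a resolution-broadened spectrum rejects a single process of unspecified shape.

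The purpose of this work is to prove such a criterion. Its geometry comes from the Cole–Cole plot and the phasor plot of fluorescence, where one exponential lies on a semicircle and positive mixtures of exponentials lie inside it [11]. The new statement concerns the other side: *all* decays that never slow down lie outside the circle, apart from an exponentially thin rim. The inequalities below are exact. No new data are reported, and the application to lithium uses the published fit rather than the raw counts.

We first identify what a spectrometer determines without a model. The wavevector $Q$ is fixed and omitted. As in Ref. [3], the intensity is proportional to the convolution of the resolution $R(\omega)$ with $B(\omega)S(\omega)$. Here $S$ is the even, classical spectrum, $B=x+x\coth x$ is the detailed balance factor, and $x=\beta\hbar\omega/2$. We assume that $\hat R(t)=\int R\,e^{i\omega t}d\omega$ obeys $|\hat R(t)|\ge c\,e^{-\Gamma|t|}$ with $c>0$, as it does for Lorentzian and pseudo-Voigt profiles.

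For $\mathrm{Re}\,z=s>0$, the Laplace transform of the normalized density correlator is

$$\tilde\phi(z)=\int \frac{z\,S(\omega)}{z^2+\omega^2}\,d\omega\Big/\int S(\omega)\,d\omega .$$

The partial fraction expansion of $\tanh x$ gives

$$\frac{\tanh x}{x}=\int k_0(t)e^{i\omega t}dt,\qquad k_0(t)=\frac{2}{\pi\beta\hbar}\ln\coth\frac{\pi|t|}{2\beta\hbar}.$$

Let $k_z$ be the convolution of $k_0$ with $\frac12e^{-z|t|}$, and put $W_j(\omega)=\int k_j(t)e^{i\omega t}dt/\hat R(t)$ for $j=0,z$. These weights are bounded if $\Gamma<\min(s,\pi/\beta\hbar)$. When they are integrated against the intensity $I(\omega)$, the factor $\hat R$ cancels, and $\tanh x/x$ cancels the even part of $B$. Hence

$$\tilde\phi(z)=\int W_z I\,d\omega\Big/\int W_0 I\,d\omega .\tag{1}$$

A similar removal of the resolution by a transform is used in X-ray Thomson scattering [12].

The generalized Langevin equation [1] then gives the transform of the memory function $M(t)$:

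$$\tilde M(z)=\frac{\omega_0^2\,\tilde\phi(z)}{1-z\tilde\phi(z)}-z .\tag{2}$$

Following Ref. [3], the second moment $\omega_0^2$ is taken as known, and $M=M_L+M_{th}$ is split into a viscous and a thermal part, with $M_{th}(0)=(\gamma-1)\omega_0^2$ and $\gamma$ the specific heat ratio.

We use Eq. (2) at only two points, $s$ and $s+i\Omega$, with $\Omega>0$. For any kernel write

$$\tilde M(s)=m,\qquad \tilde M(s+i\Omega)=u-iv,\qquad \Lambda=(u^2+v^2)/v,$$

and define, for real $\lambda$,

$$p(\lambda)=\lambda^2m-\mathrm{Re}\big[(\lambda+i)^2(u-iv)\big]=(m-u)\lambda^2-2v\lambda+u .\tag{3}$$

This polynomial is linear in the kernel. For $m>u$ its minimum is

$$\Xi=u-\frac{v^2}{m-u},$$

which is positive exactly when the point $(u,v)$ is inside the Debye circle $u^2+v^2=mu$. An exponential $\Delta^2e^{-\nu t}$ has

$$p(\lambda)=C\,(\Omega\lambda-s-\nu)^2,\qquad C=\frac{\Delta^2}{(s+\nu)[(s+\nu)^2+\Omega^2]},$$

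so that $\Xi=0$. For a sum of two exponentials,

$$\Xi=\frac{C_1C_2}{C_1+C_2}(\nu_1-\nu_2)^2 .\tag{4}$$

We call a kernel a *single process* if it belongs to one of two classes.

*Class I.* $M(t)$ is non-negative, non-increasing, continuous at $t=0$ with $M(0)>0$, and log-concave. The last condition means that the decay rate $-\dot M/M$ never decreases. Examples are the exponential, the Gaussian, any positive power of a hyperbolic secant, and compressed exponentials.

*Class II.* $\tilde M(z)=M(0)/[z+\tilde K(z)]$ with $M(0)>0$, where the next memory function $K$ is either non-negative in time, or has a non-negative even spectrum that does not increase with $|\omega|$. This class contains oscillating kernels. It also contains the closure of Ref. [6], in which the spectrum of $K$ is a semicircle.

The main result is the following.

*For all $s,\Omega>0$, a kernel of class I has $m>u$, $v>0$, and*

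$$\Xi\ \le\ m\exp\Big[-\frac{2\pi M(0)}{\Omega m}\Big]\ \le\ E\equiv m\,e^{-\pi\Lambda/m}.\tag{5}$$

*The constant $2\pi$ cannot be increased. A kernel of class II has $u^2+v^2\ge mu$, and so $\Xi\le0$ whenever $m>u$.*

Both $\Xi$ and $E$ are measurable through Eqs. (1) and (2).

Class II is immediate. One has $\mathrm{Re}\,\tilde K(s+i\Omega)\le\tilde K(s)$. For $K\ge0$ this follows from $\cos\Omega t\le1$. In the other case the spectrum is a superposition of centered boxes, and a box smoothed by a Lorentzian is largest at its center. Therefore $\mathrm{Re}[1/(u-iv)]\le1/m$, which is the claim.

For class I choose the time unit so that $\Omega=1$. Put $f=e^{-st}M$, which is again log-concave and non-increasing, and $g=1-\cos t$. Then $m-u=\int fg\,dt>0$, $v=-\int g\,df>0$, and

$$p(\lambda)=\int_0^\infty f\,(\lambda^2g-2\lambda g'+g'')\,dt .\tag{6}$$

We treat the first period and the remainder separately.

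Prékopa's theorem states that integrating a jointly log-concave function over one variable leaves a log-concave function [13]. Since $g=2\sin^2(t/2)$ is log-concave on $[0,2\pi]$, the function

$$F(y)=\int_0^{2\pi}f(t+y)\,g(t)\,dt=\int_y^{y+2\pi}f(t)\,g(t-y)\,dt$$

is log-concave for $y\ge0$. Both $g$ and $g'$ vanish at $0$ and $2\pi$. Hence $F$ is twice continuously differentiable, with $F'(0)=-\int_0^{2\pi}fg'$ and $F''(0)=\int_0^{2\pi}fg''$. Choose $\lambda=-F'(0)/F(0)\ge0$. The first period then contributes to Eq. (6) the amount

$$F''(0)-F'(0)^2/F(0)\le0 .$$

Next consider the log-concave function $h=fe^{\lambda t}$. Integration by parts gives

$$\int_0^{2\pi}g\,e^{-\lambda t}dh=F'(0)+\lambda F(0)=0 .$$

If $h$ increased anywhere beyond $2\pi$, concavity of $\ln h$ would make it strictly increasing on $[0,2\pi]$, and this integral would be positive. So $h$ is non-increasing beyond $2\pi$. The same integration by parts on $[2\pi,\infty)$ now gives $\int fg'\ge\lambda\int fg$ there. The remainder of Eq. (6) is thus at most $\int_{2\pi}^\infty f(\cos t-\lambda^2g)\,dt$. Restoring units,

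$$\Xi\le p(\lambda)\le J(2\pi/\Omega),\qquad J(t)=\int_t^\infty f\,dt' .\tag{7}$$

The tail $J$ is bounded by a standard argument of reliability theory [14]. Log-concavity implies $f(t+y)f(0)\le f(t)f(y)$. Integrating over $y$ gives $M(0)J\le-m\dot J$, and hence

$$J(t)\le m\,e^{-tM(0)/m}.\tag{8}$$

This proves the first inequality in Eq. (5). For the second, note that $i\Omega(u-iv)-M(0)=\int e^{-i\Omega t}df$ has modulus at most $M(0)$, because $f$ decreases monotonically to zero. Squaring gives

$$M(0)\ge\Omega\Lambda/2 .\tag{9}$$

This last step holds for any non-negative, non-increasing kernel.

To see that the rim is unavoidable, let $M$ decay from $M(0)=1$ with rate $\nu_1$ until $t=2\pi/\Omega$, and with rate $\nu_2>\nu_1$ afterwards. This kernel is in class I. At the two points used, its transform equals

$$\frac{1-\epsilon}{z+\nu_1}+\frac{\epsilon}{z+\nu_2},\qquad \epsilon=e^{-2\pi(s+\nu_1)/\Omega}.$$

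As $\Omega\to0$, Eq. (4) gives $\Xi\simeq\epsilon(\nu_2-\nu_1)^2/(s+\nu_2)^3$, while $M(0)/m\to s+\nu_1$. A constant larger than $2\pi$ is therefore impossible, and the proof is complete.

In the limit $\Omega\to0$, Eq. (5) reduces to the classical moment inequality for log-concave functions [14,15],

$$a_0a_2\le a_1^2,\qquad a_k=\frac1{k!}\int_0^\infty t^ke^{-st}M\,dt .\tag{10}$$

At finite $\Omega$ no derivatives of $\tilde M$ are needed, and the test can compare the quasi-elastic line directly with the Brillouin peak.

We now turn to lithium, for which the fitted kernel is

$$M_L=\Delta_\alpha^2e^{-t/\tau_\alpha}+\Delta_\mu^2e^{-t/\tau_\mu},$$

with $\tau_\alpha$ of order 0.4 ps and $\tau_\mu$ between 0.05 and 0.01 ps [3]. Take $s=1/\tau_\alpha$ and $\Omega=3s$. Let $w$ be the share of the slow term in $m$, and let $r=(s+1/\tau_\mu)/\Omega$. Then

$$\frac\Xi m=\frac{(r-2/3)^2}{13/(9w)+(1+r^2)/(1-w)},\qquad \frac um=\frac{4w}{13}+\frac{(1-w)r^2}{1+r^2}.$$

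Suppose that $\tau_\alpha/\tau_\mu\ge8$, i.e. $r\ge3$, and that $0.1\le w\le0.6$. Both expressions increase with $r$, and the first has a denominator convex in $w$. It therefore suffices to check the endpoints, which give $\Xi>0.19\,m$ and $u>0.544\,m$. Since $\Lambda\ge2u$, we also have $E<0.033\,m$. *Throughout this parameter range Eq. (5) is violated by more than a factor of five.* The equal sharing of the viscosity reported for lithium [8] corresponds to $w\approx0.35$.

To find how accurate a spectrum must be, we build a reference lineshape from rounded values quoted in Ref. [3] for the smallest wavevectors. Units are powers of ps.

At $Q=1.4$ nm$^{-1}$, the isothermal sound speed $c_0\approx4500$ m/s [4] gives $\omega_0^2=40$. The fitted infinite-frequency speed is about $2c_0$ or more, and we take the lower end, $\Delta_\alpha^2+\Delta_\mu^2=3\omega_0^2$. With a slow fraction of 20%,

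$$\Delta_\alpha^2=24,\qquad\Delta_\mu^2=96,\qquad\tau_\alpha=0.4,\qquad\tau_\mu=0.05 .$$

The thermal term is $3.2\,e^{-40t}$. This corresponds to a thermal diffusivity near 20 nm$^2$/ps and to $\gamma=1.08$, rounded up from the value 1.065 at melting [16]. The points are $s=2.5$ and $\Omega=7.5$. They are admissible for a Lorentzian resolution of full width 1.5 meV, for which $\Gamma=1.14$. One finds

$$(m,u,v)=(9.067,\ 5.317,\ 3.495)\ \text{ for }M_L,\qquad(9.142,\ 5.390,\ 3.508)\ \text{ for }M .$$

For $M_L$ this gives $\Xi=2.06$, against the bound $E=0.164$.

Now let any other spectrum have values of $\tilde\phi$ within a relative distance $\delta$ of the reference ones. Put $G=z+\tilde M$ and $\xi=zG/\omega_0^2$. By Eq. (2), multiplying $\tilde\phi$ by $1+\varepsilon$ multiplies $G$ by $(1+\varepsilon)/(1-\varepsilon\xi)$. So $\tilde M$ changes by at most

$$\frac{\delta\,|G|\,|1+\xi|}{1-\delta|\xi|}.\tag{11}$$

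At the real point $|G|=11.64$ and $\xi=0.728$. At the complex point $|G|=8.84$ and $\xi=-0.255+1.729i$.

For $\delta=2.5\%$ the two error radii are below 0.52 and 0.44. With the thermal term held fixed, as in Ref. [3], Eq. (3) gives for the viscous kernel of every such spectrum

$$p(\lambda)\ge2.789\lambda^2-6.991|\lambda|+4.876>0.49 .$$

The region $0<\Lambda<L$ is the disc of radius $L/2$ centered at $(0,L/2)$. The reference point lies 0.526 outside this disc for $L=10$. Hence $\Lambda\ge10$, and with $m<9.59$ we obtain $E<0.37$.

Therefore *no single viscous process, of any shape, reproduces both integrals within 2.5%.* The exponential thermal term adds a non-negative polynomial to $p$, so a total kernel of class II is rejected at the same tolerance. This covers the closure of Ref. [6] for all values of its higher frequency parameters.

The tolerance can be translated into counting statistics. Take a Lorentzian resolution, and neglect the background and the detailed balance correction, which is small at these energies. Then $\tilde\phi$ is the mean of $W=\zeta/(\zeta^2+\omega^2)$, with $\zeta=z-\Gamma$, over the normalized intensity. Partial fractions give

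$$\langle|W|^2\rangle=\frac12\Big[\frac{\mathrm{Re}\,\tilde\phi}{s-\Gamma}-\frac{\mathrm{Im}\,\tilde\phi}{\Omega}\Big],$$

where the last ratio becomes $\tilde\phi'(s)$ at the real point. The reference values are $\tilde\phi(s)=0.1685$, $\tilde\phi'(s)=-0.0297$ and $\tilde\phi(s+i\Omega)=0.0901-0.0753i$. Both relative variances of $W$ are thus below 1.8.

By the Cauchy–Schwarz inequality, any normalized lineshape $I_1$ that misses one of the two integrals by a fraction $\delta$ satisfies

$$N\int\frac{(I_1-I)^2}{I}\,d\omega\ \ge\ \frac{N\delta^2}{1.8}.\tag{12}$$

The left side is the expected excess $\chi^2$ for $N$ counts. With $N=10^5$ it exceeds 34 for every single-process model.

We next bound the strength of the second channel. This removes the assumption that the thermal term is exponential, with its macroscopic rate.

*Let $M=M_1+M_2$, where $M_1$ is a single process and $M_2$ is any non-negative, non-increasing function with $M_2(0)\le\theta$. Put $\sigma=s/\Omega$, $\kappa=\sqrt{1+\sigma^2}-\sigma$, $\mu_-=\max(-\mu,0)$, and*

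$$q(\mu)=p(\sigma+\mu)-\theta\Big[\frac{\mu^2}{s(1+\sigma^2)}+\frac{\kappa+4\mu_-}{\Omega}\Big].$$

*If the coefficient of $\mu^2$ in $q$ is positive, then*

$$\min_\mu q(\mu)\ \le\ m\exp\big[-\pi(\Lambda-2\theta/\Omega)/m\big].\tag{13}$$

*Here $p$, $m$ and $\Lambda$ refer to the total kernel. For $M_1$ in class II the right side is replaced by zero.*

The kernel $M_2$ is a superposition of boxes $0\le t\le T$, with $T\le\infty$ and total height at most $\theta$. Put $P(y)=e^{-\sigma y}(1-\cos y)$. By Eq. (6), a box of unit height contributes to $p(\sigma+\mu)$ the amount

$$\frac1\Omega\int_0^{\Omega T}(\mu-\partial_y)^2P\,dy=\frac1\Omega\Big[\mu^2\!\int_0^{\Omega T}\!P\,dy-2\mu P(\Omega T)+P'(\Omega T)\Big].$$

Now $0\le P\le2$, $P'\le\kappa$, and $\int_0^\infty P\,dy=1/[\sigma(1+\sigma^2)]$. It follows that $q(\mu)\le p_1(\sigma+\mu)$, where $p_1$ belongs to $M_1$. In particular $p_1$ has a positive leading coefficient, and in class II its minimum is non-positive.

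In class I, Eqs. (7) and (8) bound that minimum by $m_1\exp[-2\pi M_1(0)/\Omega m_1]$. This increases with $m_1$, and $m_1\le m$. Applying Eq. (9) to the monotone total kernel gives $M_1(0)\ge\Omega\Lambda/2-\theta$, which proves Eq. (13).

The resulting bound on $\theta$ is optimal when the fast process is instantaneous. For $\tilde M=\eta+\Delta_\alpha^2/(z+\nu)$ with $\eta>0$, letting $\Omega\to\infty$ sends the right side of Eq. (13) to zero, while

$$q\to\eta+\Big[\frac{\Delta_\alpha^2}{s+\nu}-\frac\theta s\Big]\mu^2 .$$

Every $\theta<\Delta_\alpha^2$ is then rejected for a suitable choice of $s$ and $\Omega$.

For the lithium reference, the total kernel has $p(\sigma+\mu)=3.752\mu^2-4.515\mu+3.468$, with $\sigma=1/3$. Take $\theta=3.2$ and $\delta=1\%$, for which the radii (11) are below 0.21 and 0.17. Every spectrum within this tolerance has

$$q(\mu)\ge2.22\mu^2-4.77|\mu|+2.94>0.37 .$$

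It also has $m<9.36$ and $\Lambda\ge11$, since the reference point lies 0.246 outside the disc with $L=11$. The right side of Eq. (13) is then below 0.32, a contradiction. Thus *for $\gamma\le1.08$, no monotone thermal relaxation, however slow, brings a single viscous process within 1% of both integrals.*

Finally we bound the times, using the moments $a_k$ of Eq. (10). These are derivatives of $\tilde M$ at $s$, so they too follow from Eqs. (1) and (2).

*Let $M_L$ be any finite sum of integrable class I kernels $M_i$, with mean times $\tau_i=\int tM_i\,dt/\int M_i\,dt$, and let $\rho=a_0a_2/a_1^2$. Then*

$$\tau_{\max}\ge\Big(\frac{a_1}{a_2}-\frac s3\Big)^{-1},\qquad\text{and}\qquad\frac{\tau_{\max}}{\tau_{\min}}\ge\big(\sqrt\rho+\sqrt{\rho-1}\big)^2\quad\text{if }\rho\ge\tfrac43 .\tag{14}$$

Let $y_i$ and $V_i$ be the mean and variance of the density proportional to $e^{-st}M_i$. Equation (10) says that $V_i\le y_i^2$. A non-increasing density is a mixture of uniform ones, which gives Gauss's bound $V_i\ge y_i^2/3$. Since $d(1/y_i)/ds=V_i/y_i^2$, integration from $0$ to $s$ yields

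$$s/3\le1/y_i-1/\tau_i\le s .\tag{15}$$

Average over $i$ with weights $\tilde M_i(s)/a_0$. Then $\langle y\rangle=a_1/a_0$ and $\langle y^2\rangle\ge a_2/a_0$. Let $y_+$ and $y_-$ be the largest and smallest $y_i$. We have $y_+\ge\langle y^2\rangle/\langle y\rangle\ge a_2/a_1$, and Eq. (15) gives the first bound.

From $\langle(y_+-y)(y-y_-)\rangle\ge0$ follows the Kantorovich inequality $\rho\le(1+k)^2/4k$, where $k=y_+/y_-$. Hence $k\ge(\sqrt\rho+\sqrt{\rho-1})^2\ge3$. By Eq. (15), the ratio of the corresponding times is at least $(k/y_+-s)/(1/y_+-s/3)$, which is at least $k$ because $k\ge3$. This proves the second bound.

The reference kernel has $(a_0,a_1,a_2)=(9.067,\ 1.150,\ 0.2004)$, so $\rho=1.375$. Any decomposition with these moments contains a process slower than 0.20 ps, and two processes whose times differ by a factor larger than 3.1. These are lower bounds that hold even though $\tau_\alpha$ lies near the resolution limit.

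In conclusion, the rejection of the viscoelastic model in Ref. [3] extends to an infinite-dimensional family of single-process kernels, with a thermal channel of arbitrary monotone shape. Two limits should be kept in mind. First, the criterion detects a slowing down of the decay, and does not distinguish two discrete times from a broad continuum. Second, the lithium conclusion is conditional on the true integrals lying within the stated tolerances of the reference values. Errors from $\omega_0^2$, the background and the wavevector resolution must fit within the same radii. Evaluating Eq. (1) on the measured counts would settle this without any lineshape fit, for lithium or any other liquid.

---

[1] U. Balucani and M. Zoppi, *Dynamics of the Liquid State* (Clarendon, Oxford, 1994).

[2] D. Levesque, L. Verlet and J. Kürkijarvi, Phys. Rev. A **7**, 1690 (1973).

[3] T. Scopigno, U. Balucani, G. Ruocco and F. Sette, Phys. Rev. Lett. **85**, 4076 (2000); cond-mat/0009145.

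[4] T. Scopigno, U. Balucani, G. Ruocco and F. Sette, J. Phys.: Condens. Matter **12**, 8009 (2000).

[5] T. Scopigno, G. Ruocco and F. Sette, Rev. Mod. Phys. **77**, 881 (2005).

[6] A. V. Mokshin, R. M. Yulmetyev and P. Hänggi, J. Chem. Phys. **121**, 7341 (2004); A. V. Mokshin and B. N. Galimzyanov, arXiv:1801.04879, Eqs. (40) and (41).

[7] S. Singh and K. Tankeshwar, Phys. Rev. E **67**, 012201 (2003).

[8] T. Scopigno and G. Ruocco, cond-mat/0406108.

[9] F. Barocchi, U. Bafile and M. Sampoli, Phys. Rev. E **85**, 022102 (2012); A. De Francesco *et al.*, Materials **12**, 2914 (2019).

[10] A. V. Straube, B. G. Kowalik, R. R. Netz and F. Höfling, Commun. Phys. **3**, 126 (2020).

[11] K. S. Cole and R. H. Cole, J. Chem. Phys. **9**, 341 (1941); D. M. Jameson, E. Gratton and R. D. Hall, Appl. Spectrosc. Rev. **20**, 55 (1984).

[12] T. Dornheim *et al.*, Nat. Commun. **13**, 7911 (2022); T. Gawne *et al.*, arXiv:2604.25735.

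[13] A. Prékopa, Acta Sci. Math. (Szeged) **34**, 335 (1973).

[14] R. E. Barlow and F. Proschan, *Statistical Theory of Reliability and Life Testing* (Holt, Rinehart and Winston, New York, 1975).

[15] S. Karlin, F. Proschan and R. E. Barlow, Pacific J. Math. **11**, 1023 (1961); B. Klartag and J. Lehec, arXiv:1802.04176.

[16] *Handbook of Thermodynamic and Transport Properties of Alkali Metals*, edited by R. W. Ohse (Blackwell, Oxford, 1985). The value of $\gamma$ is as quoted in the second paper of Ref. [6].
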